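\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}

\title[Cell complex of a linkage: an elementary proof]{Cell complex of a planar polygonal linkage: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polygonal linkage, moduli space, regular cell complex, convex polygon, star-shaped set}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Panina's theorem: the moduli space of a generic planar polygonal linkage is a regular cell complex whose cells are labeled by cyclically ordered admissible partitions.

The proof rests on one observation. If the squared diagonals from one vertex are taken as coordinates, then a closed cell is star-shaped with respect to a triangular configuration. This follows from the law of cosines, and a radial rescaling turns the cell into a simplex.
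\end{abstract}

\maketitle

\section{Preliminaries and notation}\label{SecPrelim}

Let $L=(l_1,\dots,l_n)$ be a \textit{polygonal linkage}, that is, a list of positive edge lengths. A subset of $[n]=\{1,\dots,n\}$ is \textit{short} if its total length is less than half the perimeter, and \textit{long} if its total length is greater than that.

\begin{dfn}
A \textit{configuration} of $L$ is a closed planar polygon with vertices $p_0,p_1,\dots,p_n=p_0$ whose $i$-th edge is $p_i-p_{i-1}=l_iu_i$, where $u_i$ is a unit vector. Configurations up to translations and rotations form the \textit{moduli space}
$$M(L)=\Big\{(u_1,\dots,u_n)\in (S^1)^n:\ \sum l_iu_i=0\Big\}\Big/SO(2).$$
\end{dfn}

This is a compact Hausdorff space. We keep the two standing assumptions of \cite{Pan}: every one-element set is short, and $L$ is \textit{generic}, that is, no configuration lies on a line. Genericity means that every subset of $[n]$ is either short or long.

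Edges $i$ and $j$ are called \textit{parallel} if $u_i=u_j$. Note that \textit{a set $I$ of parallel edges is short}, since
$$\sum_{i\in I}l_i=\Big|\sum_{j\notin I}l_ju_j\Big|\le\sum_{j\notin I}l_j .$$

Panina \cite{Pan} showed that sorting configurations by the cyclic order of their edge directions makes $M(L)$ a regular cell complex $\mathcal K(L)$ (Theorem \ref{MainThm} below). The underlying tiling goes back to Kapovich and Millson \cite{KM}. The whole difficulty is to show that the weakly convex configurations form a closed ball whose interior consists of the convex ones. We know of three earlier approaches to this.

The argument in \cite{Pan}, credited there to Kapovich, quotes the identification of $M(L)$ with the space of stable weighted points on $\mathbb RP^1$ modulo $PSL(2,\mathbb R)$. Sending three points to $0,1,\infty$ describes the open cell. On the boundary these points may collide, and the passage to the closed cell is left to the reader. Kapovich and Millson \cite{KM} use Schwarz--Christoffel maps to identify the closed cell with a polytope of polygons with fixed angles; see also \cite{RS}. The closest work to ours is the elementary proof of Shimamoto and Wootters \cite{SW}. They build the closed ball by induction, one turning angle at a time. Each step requires finding the minimally and maximally stretched completions of a convex arc, and checking by cases that the resulting interval of angles varies continuously and does not collapse over interior points.

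The proof below needs no quotient by $PSL(2,\mathbb R)$, no conformal maps, no extremal completions, and no induction on the dimension. In Section \ref{SecStar} the entire closed cell is contracted to one point along straight segments. In Section \ref{SecCW} we deduce the theorem by freezing parallel edges, as in \cite{Pan}.

Several ingredients are familiar. Diagonal lengths are standard coordinates on polygon spaces \cite{KM2}, and squared diagonals were used for convex quadrilaterals and pentagons in \cite{KPSZ}. The center of our contraction is the standard triangular form of Lenhart and Whitesides \cite{LW}. The step that we have not found in the literature is the star-shapedness, Lemma \ref{LemStar}.

\subsection*{Convex configurations}

A configuration is \textit{weakly convex} if its edge directions go once around the circle counterclockwise. That is, $u_{i+1}$ is $u_i$ rotated by an angle $\theta_i\ge0$ (indices modulo $n$), and $\theta_0+\dots+\theta_{n-1}=2\pi$. It is \textit{convex} if, moreover, all $\theta_i$ are positive. The weakly convex configurations form a compact set $W(L)\subset M(L)$, and the convex ones form its subset $M_{conv}(L)$.

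These words have their usual meaning. Indeed, walk around a weakly convex polygon starting from $p_i$. Along edge $j$, the height above the line of edge $i$ changes by $l_j\sin(\theta_i+\dots+\theta_{j-1})$, so it first rises and then falls back to zero. By genericity it is not identically zero. Hence the polygon lies to the left of this line, and meets it only along the run of consecutive edges parallel to edge $i$. Thus the polygon goes once counterclockwise around a convex region, with interior angles $\pi-\theta_i$.

\subsection*{Star-shaped sets}

We shall use the following standard fact.

\begin{lemma}\label{LemRadial}
Let $U\subset X\subset Q=[0,\infty)^k$. Assume that $X$ is compact and non-empty, $U$ is open in $Q$, and $tX\subset U$ for $0\le t<1$. Then there is a homeomorphism of $X$ onto a $k$-simplex which takes $U\cap(0,\infty)^k$ onto the interior of the simplex.
\end{lemma}

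Proof. For $y\in Q$ put $g(y)=\inf\{s>0: y\in sX\}$. This function is positively homogeneous. It is finite since $U$ is a neighborhood of $0$ in $Q$, and positive for $y\neq0$ since $X$ is bounded. The assumptions give $\{g\le s\}=sX$ and $\{g<s\}=sU$ for $s>0$. The former sets are closed and the latter are open, so $g$ is continuous. Put $\|y\|=y_1+\dots+y_k$. The maps
$$y\mapsto \frac{g(y)}{\|y\|}\,y\qquad\text{and}\qquad y\mapsto\frac{\|y\|}{g(y)}\,y,$$
extended by $0\mapsto0$, are mutually inverse homeomorphisms of $Q$ preserving $(0,\infty)^k$. The first takes $X$ to $\{\|y\|\le1\}$ and $U$ to $\{\|y\|<1\}$.\qed

\section{Convex configurations and squared diagonals}\label{SecStar}

For $n=3$ the set $W(L)=M_{conv}(L)$ is a point, so let $n\ge4$.

\medskip
{\bf Coordinates.} For a configuration put $d_i=|p_i-p_0|$ and $x_i=d_i^2$. The values $x_0=x_n=0$, $x_1=l_1^2$, $x_{n-1}=l_n^2$ are constants. The others form a point $x=(x_2,\dots,x_{n-2})\in\mathbb R^{n-3}$.

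We call a point $x\in\mathbb R^{n-3}$ with positive coordinates a \textit{fan} if for every $i=2,\dots,n-1$ there is a triangle $\Delta_i=p_0p_{i-1}p_i$, possibly flat, with sides $d_{i-1}=\sqrt{x_{i-1}}$, $d_i=\sqrt{x_i}$, and $l_i$. By the law of cosines, $\Delta_i$ exists iff
$$H_i(x):=4l_i^2x_i-(x_i+l_i^2-x_{i-1})^2\ge0,$$
and it is flat iff $H_i(x)=0$. The functions $H_i$ are concave.

Denote the angles of $\Delta_i$ at $p_i$, $p_{i-1}$, $p_0$ by $\alpha_i$, $\beta_{i-1}$, $\gamma_i$ respectively. They lie in $[0,\pi]$ and depend continuously on the fan. Put $\alpha_1=\beta_{n-1}=0$ and $\gamma=\gamma_2+\dots+\gamma_{n-1}$. Thus $\alpha_i$ and $\beta_i$ are the angles at $p_i$ on the two sides of the segment $p_0p_i$.

For $i=1,\dots,n-1$ consider the \textit{affine} function
$$w_i(x)=\frac{x_i+l_i^2-x_{i-1}}{2l_i}+\frac{x_i+l_{i+1}^2-x_{i+1}}{2l_{i+1}}.$$
On a fan it equals $d_i(\cos\alpha_i+\cos\beta_i)$. Therefore
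\begin{equation}\label{EqSign}
w_i\ \text{ has the same sign as }\ \pi-\alpha_i-\beta_i .
\end{equation}
(The case $w_i=0$ is Stewart's theorem.)

\begin{lemma}\label{LemCoord}
The coordinates $x$ identify $W(L)$ homeomorphically with
$$X=\{\text{fans such that } w_1,\dots,w_{n-1}\ge0 \text{ and } \gamma\le\pi\}.$$
A configuration in $W(L)$ is convex iff all these $n$ inequalities are strict.
\end{lemma}

Proof. The diagonals from $p_0$ cut a weakly convex polygon into the triangles $\Delta_2,\dots,\Delta_{n-1}$, which follow each other counterclockwise around $p_0$. So $x$ is a fan, and it determines the polygon. The interior angles are $\gamma$ and $\alpha_i+\beta_i$, so \eqref{EqSign} gives $x\in X$, as well as the last claim.

Conversely, given $x\in X$, lay its triangles side by side counterclockwise around $p_0$. The resulting configuration turns by $\pi-\gamma$ at $p_0$ and by $\pi-\alpha_i-\beta_i$ at $p_i$. These numbers are non-negative and add up to $n\pi-(n-2)\pi=2\pi$, so the configuration is weakly convex. Thus $W(L)\to X$ is a continuous bijection, and $W(L)$ is compact.\qed

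\medskip
{\bf The center.} Let $m$ be the first index such that $\{1,\dots,m\}$ is long. Then $\{m,\dots,n\}$ is long too, $2\le m\le n-1$, and the sets
$$\{1,\dots,m-1\},\qquad\{m\},\qquad\{m+1,\dots,n\}$$
are short. Straightening these three chains gives a counterclockwise triangle with corners $p_0,p_{m-1},p_m$. Let $x^*\in X$ be the corresponding point:
$$x^*_i=(l_1+\dots+l_i)^2\ \text{ for } i<m,\qquad x^*_i=(l_{i+1}+\dots+l_n)^2\ \text{ for } i\ge m.$$
This triangle maximizes all the diagonals at once: \textit{$x_i\le x_i^*$ for all $x\in X$ and all $i$}, with equality iff the chain of edges appearing in $x_i^*$ is straight.

\begin{lemma}\label{LemFlat}
If $x\in X$ and $\Delta_i$ is flat, then $i\ne m$, $x_{i-1}=x^*_{i-1}$, and $x_i=x^*_i$.
\end{lemma}

Proof. The vertex $p_0$ lies on the line of edge $i$. So either the edges $1,\dots,i$ are parallel, or the edges $i,\dots,n$ are. Parallel edges form a short set, hence $i<m$ in the first case and $i>m$ in the second. In both cases the chains appearing in $x^*_{i-1}$ and $x^*_i$ are straight.\qed

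\medskip

Let $U$ be the part of $X$ where the angles at $p_{m-1}$, $p_m$, and $p_0$ are less than $\pi$:
$$U=\{x\in X:\ w_{m-1}>0,\ w_m>0,\ \gamma<\pi\}.$$
In particular, $x^*\in U$.

\begin{lemma}\label{LemStar}
If $x\in X$ and $0\le t<1$, then $x(t)=x^*+t(x-x^*)$ lies in $U$.
\end{lemma}

Proof. We may assume that $x\ne x^*$ and $0<t<1$. Since the $H_i$ are concave, $x(t)$ is a fan, and a triangle that is not flat at $x$ is not flat at $x(t)$. A triangle that is flat at $x$ does not change with $t$, by Lemma \ref{LemFlat}. Since the $w_i$ are affine, they are non-negative at $x(t)$, and $w_{m-1},w_m$ are positive there.

It remains to show that $\gamma<\pi$. For a non-flat triangle $\Delta_i$, differentiate the relation $l_i^2=d_{i-1}^2+d_i^2-2d_{i-1}d_i\cos\gamma_i$ with respect to $t$:
$$0=l_i\cos\beta_{i-1}\,\dot d_{i-1}+l_i\cos\alpha_i\,\dot d_i+d_{i-1}d_i\sin\gamma_i\,\dot\gamma_i .$$
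By the law of sines, this reads
$$\dot\gamma_i=-\cot\beta_{i-1}\,\frac{\dot d_{i-1}}{d_{i-1}}-\cot\alpha_i\,\frac{\dot d_i}{d_i}.$$
Call an index $i$ \textit{moving} if $x_i<x_i^*$. For a moving index we have $\dot d_i<0$, and neither $\Delta_i$ nor $\Delta_{i+1}$ is flat, by Lemma \ref{LemFlat}. For the other indices $\dot d_i=0$. Summing over the triangles, we get
$$\dot\gamma=\sum_{i\ \mathrm{moving}}(\cot\alpha_i+\cot\beta_i)\frac{|\dot d_i|}{d_i}
=\sum_{i\ \mathrm{moving}}\frac{\sin(\alpha_i+\beta_i)}{\sin\alpha_i\,\sin\beta_i}\cdot\frac{|\dot d_i|}{d_i}.$$
By \eqref{EqSign}, every term is non-negative, and a term with $i=m-1$ or $i=m$ is positive. At least one of these two indices is moving, since otherwise the chains $1,\dots,m-1$ and $m+1,\dots,n$ are both straight and $x=x^*$. So $\dot\gamma>0$ on $(0,1)$, and $\gamma(x(t))<\gamma(x)\le\pi$.\qed

\medskip

The $n-3$ functions $w_i$ with $i\ne m-1,m$ vanish at $x^*$. They form an affine coordinate system on $\mathbb R^{n-3}$. Indeed, $w_1,\dots,w_{m-2}$ determine $x_2,\dots,x_{m-1}$ one after another, and $w_{n-1},\dots,w_{m+1}$ determine $x_{n-2},\dots,x_m$. Let $Q\supset X$ be the non-negative orthant of this system.

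\begin{lemma}\label{LemOpen}
The set $U$ is open in $Q$.
\end{lemma}

Proof. Let $x'\in Q$ be close to $x\in U$. It suffices to show that $x'$ is a fan, since the three strict inequalities then persist by continuity. We have $x'_i>0$, and $\Delta_m$ exists at $x'$ because it is not flat at $x$.

Take $i=1,\dots,m-2$ in turn. The triangle $\Delta_{i+1}$ exists iff the number
$$b_i=\frac{x_i+l_{i+1}^2-x_{i+1}}{2l_{i+1}d_i}$$
lies in $[-1,1]$. At $x$ we have $b_i=\cos\beta_i<1$, because by Lemma \ref{LemFlat} a flat $\Delta_{i+1}$ has $\beta_i=\pi$. So $b_i<1$ at $x'$ too. The angle $\alpha_i$ is already defined at $x'$, and $w_i=d_i(\cos\alpha_i+b_i)\ge0$ gives $b_i\ge-1$. Thus $\Delta_2,\dots,\Delta_{m-1}$ exist at $x'$. The same argument from the other end, with the roles of $\alpha$ and $\beta$ exchanged, gives $\Delta_{n-1},\dots,\Delta_{m+1}$.\qed

\begin{prop}\label{PropBall}
There is a homeomorphism of $W(L)$ onto a closed $(n-3)$-ball which takes $M_{conv}(L)$ onto the open ball.
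\end{prop}

Proof. By Lemma \ref{LemCoord}, $W(L)$ is the compact set $X$, and $M_{conv}(L)$ is the intersection of $U$ with the interior of $Q$. Lemmas \ref{LemStar} and \ref{LemOpen} verify the remaining assumptions of Lemma \ref{LemRadial}, with $x^*$ as the origin.\qed

\begin{Ex}
Let $L=(1,1,1,1,1)$. Then $m=3$, $x^*=(4,4)$, and the inequalities $w_i\ge0$ read
$$x_2\le4,\qquad x_3\le 2x_2+1,\qquad x_2\le 2x_3+1,\qquad x_3\le4.$$
The set $X$ is a pentagon with vertices $(4,4)$, $(4,\frac32)$, $(\frac32,\frac14)$, $(\frac14,\frac32)$, $(\frac32,4)$. Four of its sides are straight. The fifth one, $\gamma=\pi$, bends inwards and passes through $(1,1)$. So $X$ is star-shaped but not convex.
\end{Ex}

\section{The complex $\mathcal K(L)$}\label{SecCW}

{\bf Labels and cells.} We recall the definitions from \cite{Pan}. Given a configuration, split $[n]$ into the classes of parallel edges, and order the classes as their directions appear counterclockwise on $S^1$. This cyclically ordered partition is the \textit{label} of the configuration. All configurations with a given label form an \textit{open cell}. Its closure is a \textit{closed cell} $C$, and $\lambda(C)$ denotes that label.

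A cyclically ordered partition of $[n]$ into non-empty parts is \textit{admissible} if each part is short. It then has at least three parts. Since parallel edges form short sets, every label is admissible. We say that $\lambda'$ is \textit{finer} than $\lambda$, and $\lambda$ is \textit{coarser} than $\lambda'$, if $\lambda\neq\lambda'$ and $\lambda$ arises from $\lambda'$ by merging cyclically consecutive parts.

\begin{lemma}\label{LemCell}
For every admissible $\lambda$ with $k+3$ parts there is an embedding $\Phi_\lambda$ of the closed $k$-ball in $M(L)$ such that
\begin{enumerate}
\item the image of the open ball is the set of configurations labeled by $\lambda$;
\item the image of the boundary sphere is the set of configurations whose labels are coarser than $\lambda$.
\end{enumerate}
\end{lemma}

Proof. Let $\lambda=(I_1,\dots,I_{k+3})$, and let $L_\lambda$ be the linkage whose $j$-th edge has length $\sum_{i\in I_j}l_i$. It is generic because $L$ is, and its one-element sets are short because $\lambda$ is admissible. Given a configuration $(v_1,\dots,v_{k+3})$ of $L_\lambda$, put $u_i=v_j$ for $i\in I_j$. This identifies $M(L_\lambda)$ with the subspace of $M(L)$ where each $I_j$ consists of parallel edges.

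By the definition of labels, $u$ has label $\lambda$ iff $v$ is convex. It has label $\lambda$ or a coarser one iff $v$ is weakly convex, the merged parts being those separated by zero turning angles. Now apply Proposition \ref{PropBall} to $L_\lambda$ (for $k=0$ the set $W(L_\lambda)=M_{conv}(L_\lambda)$ is a point).\qed

\medskip

We use the usual description of a finite CW-complex \cite[Proposition A.2]{Hat}. It is a Hausdorff space with finitely many continuous maps from closed balls such that the open balls are embedded, their images (the open cells) partition the space, and each boundary sphere goes to cells of smaller dimension. The complex is \textit{regular} if these maps are embeddings and take the boundary spheres onto subcomplexes.

\begin{thm}[Panina \cite{Pan}]\label{MainThm}
The cells form a regular CW-complex $\mathcal K(L)$ on $M(L)$. Moreover:
\begin{enumerate}
\item Labeling is a bijection between the $k$-cells and the admissible cyclically ordered partitions of $[n]$ into $k+3$ non-empty parts.
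\item A closed cell $C$ lies in the boundary of a closed cell $C'$ iff $\lambda(C')$ is finer than $\lambda(C)$.
\end{enumerate}
\end{thm}

Proof. Each configuration has exactly one label, and this label is admissible. So by Lemma \ref{LemCell} the images of the open balls under the maps $\Phi_\lambda$ are the open cells, and they partition $M(L)$. This gives (1).

The image of $\Phi_\lambda$ is compact, and the open cell is dense in it, so this image is the closed cell. Its boundary sphere is the union of all open cells with coarser labels. These have fewer parts, and hence smaller dimension. The sphere is compact, so it contains their closures as well. Thus the embeddings $\Phi_\lambda$ define a regular CW-complex, and (2) holds.\qed

\section{Concluding remarks}

\subsection*{Cells that are convex polytopes}
Only one facet of $X$, the facet $\gamma=\pi$, can be curved. If $\{1,n\}$ is long, this facet is absent, since the edges $1$ and $n$ cannot be parallel. Then every ray in $Q$ from $x^*$ leaves $X$ at a zero of $w_{m-1}$ or $w_m$. So in this case $X$ is exactly the convex polytope $\{w_1,\dots,w_{n-1}\ge0\}$.

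\subsection*{The role of faces}
The homeomorphism of Proposition \ref{PropBall} need not take faces of the cell to faces of the simplex. In this respect the Schwarz--Christoffel construction of \cite{KM}, which models the cell on a polytope, gives more. Theorem \ref{MainThm} does not require it: each face is itself the set $W(L_\lambda)$ of a smaller linkage, and so gets its own parametrization.

\end{document}
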